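\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.75,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Outliers in the Gaussian domain of attraction]{Outliers of i.i.d.\ random matrices with infinite variance:\\ a sharp criterion in the Gaussian domain of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A square matrix with centered i.i.d.\ entries of finite variance has no outlying eigenvalues. We determine how far this property extends when the variance is infinite and the truncated second moment $V(t)=\E[|\xi|^2;|\xi|^2\le t]$ varies slowly. Let $b_n$ be the normalization of the central limit theorem. We prove that the spectral radius is asymptotic to $b_n$ if and only if $V(t^2)\sim V(t)$. We also compute the spectral radius when $V(t)$ is a regularly varying function of $\log t$. For tails $\P(|\xi|>t)\sim ct^{-2}$ it is asymptotic to $(1+1/\sqrt2)^{1/2}b_n$, although all but $o(n)$ eigenvalues have modulus at most $(1+o(1))b_n$. No symmetry or density is assumed. The upper bound treats the characteristic polynomial as a heavy-tailed polynomial chaos. The lower bound combines Montel's theorem with a cavity argument.
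\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview of the results}

This article concerns the largest eigenvalue of a non-Hermitian matrix with independent entries. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} located it under a second moment assumption, starting from an $L^2$ bound on the characteristic polynomial. We consider entries that still obey a central limit theorem but have no second moment.

Our starting point is an idea that Gomez \cite{Gom} uses for pinning and polymer models. To bound a multilinear polynomial in heavy-tailed variables, one cuts each variable into centered pieces according to its size, and uses a low moment for some factors and a high moment for the others. We apply a version of this estimate to the determinant.

\subsection{Setting and notation}

Throughout, $\xi$ is a complex random variable such that
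\begin{equation}\label{hyp}
\E\xi=0,\qquad \E|\xi|^2=\infty,\qquad V(t):=\E\big[|\xi|^2;|\xi|^2\le t\big]\ \text{ is slowly varying.}
\end{equation}
For real $\xi$, the last condition characterizes the Gaussian domain of attraction. It implies that $\E|\xi|^p<\infty$ for $0<p<2$ and that, as $t\to\infty$,
\begin{equation}\label{kar}
t\,\P(|\xi|^2>t)+t^{1/2}\,\E\big[|\xi|;|\xi|^2>t\big]+t^{-1/2}\,\E\big[|\xi|^3;|\xi|^2\le t\big]=o(V(t)),
\end{equation}
see \cite[VIII.9 and XVII.5]{Fel}. Define $b_n\to\infty$, up to equivalence, by
\[
b_n^2\sim nV(b_n^2).
\]
This sequence is regularly varying of index $1/2$, and $b_n^2/n\to\infty$.

Let $X_n$ be an $n\times n$ matrix of independent copies of $\xi$, and let $\rho(X_n)$ be its spectral radius. We set
\[
a=\xi/b_n,\qquad A=X_n/b_n,\qquad D_n(z)=\det(I-zA),\qquad G(z)=(I-zA)^{-1}.
\]
We write w.h.p.\ for ``with probability tending to one''. We say that $Z_n\to0$ \emph{on} an event $E$ if $Z_n\1_E\to0$ in probability, and similarly for tightness.

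\subsection{Earlier work}

For centered entries of variance one, the circular law \cite{TV} says that the eigenvalues fill the disc of radius $\sqrt n$. The absence of outliers, that is $\rho(X_n)\sim\sqrt n$, was proved under stronger moment conditions in \cite{Gem,BY}. Bordenave, Caputo, Chafa\"i and Tikhomirov \cite{BCCT} conjectured that two moments suffice, and treated symmetric entries with $2+\eps$ moments. The conjecture was proved in \cite{BCG}. See \cite{HaL} for an extension of the method to variance profiles.

The edge of the spectrum for entries of infinite variance is listed as an open problem in \cite[\S1.1.7]{BCG}. That discussion refers to tails of index less than $2$, for which the limiting spectral measure has unbounded support \cite{BCC}. Heiny and Louvaris \cite{HeL} recently showed that a self-normalized version of the matrix, with real symmetrically distributed heavy-tailed entries, has spectral radius tending to $1$. We know of no earlier result giving the asymptotics of $\rho(X_n)$ under \eqref{hyp}.

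\subsection{Main results}

Under \eqref{hyp} the bulk of the spectrum stays in a disc, so it makes sense to ask about outliers.

\begin{proposition}\label{bulk}
For every $\eps>0$, the expected number of eigenvalues of $X_n$ of modulus larger than $(1+\eps)b_n$ is $o(n)$.
\end{proposition}

Our first theorem gives the exact condition for the absence of outliers.

\begin{theorem}[Criterion for outliers]\label{crit}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] If $V(t^2)/V(t)\to1$ as $t\to\infty$, then $\rho(X_n)/b_n\to1$ in probability.
\item[(ii)] Otherwise, there is $\eps>0$ such that $\limsup_n\P\big(\rho(X_n)>(1+\eps)b_n\big)=1$.
\end{enumerate}
\end{theorem}

The second theorem locates the largest eigenvalue when, for some $\beta\ge0$,
\begin{equation}\label{reg}
\lim_{t\to\infty}V(t^u)/V(t)=u^\beta\qquad\text{for every }u>0.
\end{equation}
Set $\gamma_0=1$ and, with $s_0=0$,
\[
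\gamma_l=\beta^l\int_{(0,1)^l}(1-s_l)^\beta\prod_{i=1}^l(1+s_i-s_{i-1})^{\beta-1}\,ds_i\quad(l\ge1),
\qquad \Gamma(t)=\sum_{l\ge0}\gamma_l\,t^{l+1}.
\]
By Lemma~\ref{const} below, there is a unique $\Lambda_\beta>0$ with $\Gamma(1/\Lambda_\beta)=1$. We have $\Lambda_0=1$, and $\Lambda_\beta>1$ for $\beta>0$.

\begin{theorem}[Spectral radius]\label{radius}
Under \eqref{hyp} and \eqref{reg}, $\rho(X_n)/b_n\to\sqrt{\Lambda_\beta}$ in probability.
\end{theorem}

\begin{example}[Tail index $2$]
Let $\xi$ be centered with $\P(|\xi|>t)\sim ct^{-2}$. Student's law with two degrees of freedom is an example, with $c=1$. Then $V(t)\sim c\log t$, $b_n^2\sim cn\log n$ and $\beta=1$. Here $\Gamma(t)=t+\frac{t^2}{2(1-t)}$, so
\[
\frac{\rho(X_n)}{\sqrt{cn\log n}}\longrightarrow\sqrt{1+\frac1{\sqrt2}}=1.306\ldots\qquad\text{in probability.}
\]
\end{example}

\begin{example}[Infinite variance without outliers]
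If $\P(|\xi|>t)\sim c/(t^2\log t)$, then $V(t)\sim2c\log\log t$, and Theorem~\ref{crit}(i) applies.
\end{example}

\subsection{Comments}

\subsubsection*{Origin of the constant}
The following picture is heuristic. If the entries along a path have a product of squared modulus $n^s$, then the path multiplies the squared size of a vector coordinate by $n^s$. Such paths exist for $s<1$. An amplified coordinate contributes to the variance of a typical coordinate only through entries with $|\xi|^2\le n^{1-s}$, and these carry a fraction $(1-s)^\beta$ of $V(n)$. Thus $\Gamma(|z|^2)$ is the total gain in variance from one typical coordinate to the next under $zA$. The edge is where this gain equals one. That rank one perturbations of large norm can create outliers was observed by Tao \cite{Tao}.

\subsubsection*{About the proofs}
The mixed moment estimates of \cite[Section 4]{Gom} lose a factor $C^k$ in degree $k$, which would change the constant here. We avoid this loss by conditioning on the sizes of the entries, and by assigning the low moment to whole paths instead of single large entries. Sorting cycles by the sizes of their entries goes back to \cite{BCCT}. The passage from tightness of $D_n$ to the spectral radius follows \cite{BCG}. The lower bound uses planting, in the spirit of \cite{AC}, and Schur complements, as in the cavity method.

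\subsubsection*{What is not covered}
We neither use nor prove a circular law under \eqref{hyp}. We do not study the number of outliers or the fluctuations of $\rho(X_n)$. When \eqref{reg} fails, Theorem~\ref{crit} produces outliers but does not locate them.

\subsection{Plan of the article}
Section~\ref{sec:chaos} contains the moment estimates and the proof of Proposition~\ref{bulk}. Section~\ref{sec:upper} proves the upper bound in Theorem~\ref{radius}. Section~\ref{sec:lower} derives the lower bounds from two propositions, which are proved in Section~\ref{sec:res}.

\section{Mixed $L^1$--$L^2$ estimates for the determinant}\label{sec:chaos}

We view the entries of $A$ as weights on the complete directed graph on $[n]=\{1,\dots,n\}$, loops included. Paths and cycles are directed and have no repeated vertex. We have
\begin{equation}\label{expand}
D_n(z)=\sum_F(-1)^{c(F)}z^{|F|}\prod_{e\in F}A_e,
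\end{equation}
where $F$ runs over the edge sets that are vertex-disjoint unions of cycles, and $c(F)$ is the number of cycles. In this section and the next we assume \eqref{reg}, except in the proof of Proposition~\ref{bulk}.

\subsection{Another description of $\Lambda_\beta$}

Let $\nu$ be the measure on $[0,\infty)$ with $\nu([0,u])=u^\beta$ for $u>0$. For $\beta=0$ it is the unit mass at $0$. Set $c_0=1$ and
\[
c_k=\nu^{\otimes k}\Big\{u:\ \sum_{i\in I}(u_i-1)\le1\text{ for every interval }I\subset[k]\Big\}.
\]
Since $1\le c_{k+l}\le c_kc_l$, the limit $\Lambda=\lim c_k^{1/k}=\inf c_k^{1/k}$ exists.

\begin{lemma}\label{const}
We have $\Gamma(1/\Lambda)=1$, that is, $\Lambda=\Lambda_\beta$.
\end{lemma}

\begin{proof}
For $\beta=0$ we have $c_k=1$ and $\Gamma(t)=t$. Let $\beta>0$. The constraint in $c_k$ says that the reflected walk $s_0=0$, $s_i=(s_{i-1}+u_i-1)_+$ stays in $[0,1]$. Its excursions from $0$ of length $l+1$ have mass $\gamma_l$. Let $\gamma'_l$ be the mass of $\{s_1,\dots,s_l\in(0,1]\}$. Cutting the walk at its zeros gives
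\[
\sum_{k\ge0}c_kt^k=\Big(\sum_{j\ge0}\Gamma(t)^j\Big)\sum_{l\ge0}\gamma_l't^l .
\]
Adding one step that lands in $(0,1/2)$ shows that $\gamma_l'\le C\gamma_{l+1}$. So $\Gamma(t)<1$ if and only if the left side is finite, that is, if and only if $t\Lambda<1$. Monotone convergence concludes the proof.
\end{proof}

\subsection{Labels and conditional centering}

Fix $\delta\in(0,1/10)$. For $j\ge0$ put
\[
\alpha_j^-=(1-\delta)j\delta-\delta-1,\qquad \alpha_j^+=(j+1)\delta-1,
\]
and let $\Delta_0=[0,\delta]$ and $\Delta_j=(j\delta,(j+1)\delta]$ for $j\ge1$. The next lemma attaches to $a$ a label that records its size and leaves it centered, at the cost of a small additional noise.

\begin{lemma}\label{labels}
For large $n$ there are random variables $\tilde a\in\mathbb C$ and $L\in\{0,1,\dots\}$, defined jointly with $a$, with the following properties. Write $m_j=n\E[|\tilde a|^2;L=j]$.
\begin{enumerate}
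\item[(i)] $\E[\tilde a\mid a]=a$ and $\E[\tilde a\mid L]=0$.
\item[(ii)] $m_j\to\nu(\Delta_j)$ for each $j$, as $n\to\infty$.
\item[(iii)] $\eps_n:=\sum_j\big(n^{1+\alpha_j^-}\P(L=j)\,m_j\big)^{1/2}\to0$.
\item[(iv)] The variable $a^{(j)}=\E[\tilde a\1_{L=j}\mid a]$ is centered, and $\|a^{(j)}\|_d\le C_{j,d}\,n^{-1/d+\alpha_j^+(1/2-1/d)}$ for $d\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_0=\{|\xi|^2\le n^\delta\}$ and $I_j=\{n^{j\delta}<|\xi|^2\le n^{(j+1)\delta}\}$ for $j\ge1$, and let $\mu_j=\E[\xi;I_j]$. All moments of order less than $2$ are finite. Hence, for each $\kappa>0$ and uniformly in $j\ge1$,
\begin{equation}\label{crude}
\P(I_j)+|\mu_j|^2\le C_\kappa n^{-(1-\kappa)j\delta}.
\end{equation}
In particular $\mu_0=-\sum_{j\ge1}\mu_j\to0$. Let $J$ be independent of $\xi$, with $\P(J=j)=p_j:=n^{-(1-\delta/2)j\delta}$ for $j\ge1$ and the remaining mass $p_0\to1$ at $0$. Define
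\[
t_0=-\frac{\mu_0}{\P(I_0)},\qquad t_j=-\frac{\mu_0+\mu_j/p_j}{\P(I_0)}\quad(j\ge1),\qquad \tilde a=\frac{\xi+t_J\1_{I_0}}{b_n}.
\]
Set $L=j$ on $I_j$ for $j\ge1$, and $L=J$ on $I_0$. Then $\E t_J=0$ and $\E[\tilde a;L=j]=0$ for every $j$, which is (i).

By \eqref{crude} with $\kappa=\delta/4$, we have $p_j\E[|\xi+t_j|^2;I_0]\to0$ uniformly in $j\ge1$. Also $t_0\to0$, and $b_n^2\sim nV(n)$ by \eqref{reg}. This gives (ii), and the bound $m_j\le C_\kappa n^{\kappa(j+1)}$ for every $\kappa>0$. Moreover $n^{1+\alpha_j^-}\P(L=j)\le Cn^{-\delta-j\delta^2/2}$, and (iii) follows.

Finally, $b_na^{(j)}=\xi\1_{I_j}\1_{j\ge1}+p_j(\xi+t_j)\1_{I_0}$. Hence $|a^{(j)}|\le Cn^{\alpha_j^+/2}$. Together with $\E|a^{(j)}|^2\le m_j/n$, this gives (iv).
\end{proof}

Apply the lemma independently to all entries, obtaining $(\tilde A_e,L_e)$. The \emph{height} of a set of edges is the sum of $\alpha^-_{L_e}$ over it. We use the following terms.
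\begin{itemize}
\item A path is \emph{heavy} if its height exceeds $1$. It is \emph{light} if it has no heavy subpath.
\item A cycle is \emph{heavy} if its height is positive. It is \emph{light} if it is not heavy and contains no heavy path.
\item A set $F$ as in \eqref{expand} is \emph{light} if all its cycles are light.
\end{itemize}

Let $c_k^{\delta,n}$ be the sum of $m_{j_1}\cdots m_{j_k}$ over the label sequences of light paths with $k$ edges. Only labels with $j\delta\le3$ occur, and for these
\begin{equation}\label{round}
|\alpha_j^\pm-(u-1)|\le5\delta\qquad(u\in\Delta_j).
\end{equation}
Hence $\limsup_{\delta\to0}\lim_nc_k^{\delta,n}\le c_k$ for each $k$. The sequence $c_k^{\delta,n}$ is submultiplicative. So for each $\lambda>\Lambda$ there is $C_\lambda$ such that, for all small $\delta$ and all $n\ge n(\delta)$,
\begin{equation}\label{ck}
c_k^{\delta,n}\le C_\lambda\lambda^k\qquad\text{for all }k\ge1 .
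\end{equation}

\subsection{The main estimate}

For a set of edges $F$, let $K_r(F)=\prod_{e\in F}r^2\,\E[|\tilde A_e|^2\mid L_e]$. Given the labels, distinct multilinear monomials in $\tilde A$ are orthogonal. So, for $|z|=r$ and any family $\mathcal F$ determined by the labels,
\begin{equation}\label{orth}
\E\Big|\sum_{F\in\mathcal F}(-1)^{c(F)}z^{|F|}\prod_{e\in F}\tilde A_e\Big|\le\E\Big[\Big(\sum_{F\in\mathcal F}K_r(F)\Big)^{1/2}\Big].
\end{equation}

\begin{proposition}\label{mixed}
Let $r^2\Lambda<1$. There is $C$ such that, for all small $\delta$,
\[
\limsup_n\E\sum_{F\text{ light}}K_r(F)\le C,\qquad \lim_n\E\Big[\Big(\sum_{F\text{ not light}}K_r(F)\Big)^{1/2}\Big]=0 .
\]
\end{proposition}

\begin{proof}
By \eqref{ck}, $g=\sum_{k\ge1}r^{2k}c_k^{\delta,n}$ is bounded. The expected sum of $K_r$ over nonempty light paths with given endpoints is at most $g/n$. Over light cycles it is at most $g$. In particular the first expectation is at most $e^g$.

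Let $F$ be not light. We extract from it a nonempty set $H$. Put all heavy cycles of $F$ in $H$. In every other cycle, choose a maximal family of edge-disjoint heavy paths and put it in $H$. These paths cannot cover the cycle, whose height is at most $0$. Adjacent ones concatenate to a heavy path, and the arcs left over are light by maximality.

Thus $H$ is a vertex-disjoint union of heavy cycles and of some number $m$ of heavy paths. Call such a set heavy. The set $F\setminus H$ consists of light cycles and of $m$ nonempty light paths, which join the ends of the paths of $H$ to their starting points. Let $R_H$ be the sum of $K_r(F\setminus H)$ over all $F\supset H$ for which $F\setminus H$ has this form. It depends only on the labels outside $H$, and
\begin{equation}\label{RH}
\E R_H\le m!\,(g/n)^me^g .
\end{equation}
By subadditivity of the square root, independence and Jensen's inequality, the second expectation is at most
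\begin{equation}\label{L1L2}
\sum_{H\ne\emptyset}\E\big[K_r(H)^{1/2};H\text{ heavy}\big]\,(\E R_H)^{1/2}.
\end{equation}
For a single edge,
\[
\E\big[K_r(e)^{1/2};L_e=j\big]=r\,n^{-1-\alpha_j^-/2}\big(n^{1+\alpha_j^-}\P(L=j)m_j\big)^{1/2}.
\]
By Lemma~\ref{labels}(iii), the sum of $\E[K_r^{1/2};\text{heavy}]$ over all paths is therefore at most $\sum_{k\ge1}n^{k+1}(r\eps_n/n)^kn^{-1/2}=\eps_n'\sqrt n$, where $\eps_n'\to0$. Over all cycles it is at most $\eps_n'$. So \eqref{L1L2} is bounded by
\[
e^{g/2}\sum_{(m,m')\ne(0,0)}\frac{(\eps_n'\sqrt g)^m}{\sqrt{m!}}\,\frac{(\eps_n')^{m'}}{m'!}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{tight}
Let $D_n^-(z)$ be the determinant of $I-zA$ with row and column $n$ removed. For $r^2\Lambda<1$,
\[
\E\sup_{|z|\le r}|D_n(z)|=O(1),\qquad \E\sup_{|z|\le r}|D_n(z)-D_n^-(z)|=O(n^{-1/2}).
\]
\end{corollary}

\begin{proof}
By Cauchy's formula it suffices to bound the expectations pointwise on a slightly larger circle, whose radius we again call $r$. By Lemma~\ref{labels}(i), each monomial in \eqref{expand} is the conditional expectation given $A$ of the same monomial in $\tilde A$. The first bound thus follows from \eqref{orth} and Proposition~\ref{mixed}.

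The difference $D_n-D_n^-$ is the sum over the sets $F$ that visit vertex $n$. Averaging over the vertices and using concavity, we bound its $L^1$ norm by $\E[(n^{-1}\sum_F|F|K_r(F))^{1/2}]$. The factor $|F|$ is absorbed by a slight increase of $r$.
\end{proof}

\subsection{Proof of Proposition~\ref{bulk}}

Write $A_e=A_e'+A_e''$, where $A_e'=A_e\1_{|A_e|\le1}-\E[a;|a|\le1]$. Then $\E|A_e'|^2\le(1+o(1))/n$, and $\E|A_e''|=o(1/n)$ by \eqref{kar}. Let $|z|=r<1$, and expand \eqref{expand} according to the set $H$ of edges that carry $A''$.

If $H$ has $m$ path components, the coefficient of $\prod_{e\in H}zA_e''$ is independent of this product. Its second moment is at most $m!(g/n)^me^g$ for a constant $g$, by the count used for \eqref{RH}. The sum of $\prod\E|zA_e''|$ over all paths is $o(n)$, and over all cycles it is $o(1)$. Since $\sum_mx^m/\sqrt{m!}\le\sqrt2\,e^{x^2}$, we get
\[
\E|D_n(z)|\le C\sum_{m\ge0}\frac{(o(\sqrt n))^m}{\sqrt{m!}}\le e^{o(n)} .
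\]
By Jensen's formula, the expected number of zeros of $D_n$ in any smaller centered disc is $o(n)$. \qed

\section{Proof of the upper bound}\label{sec:upper}

By Corollary~\ref{tight}, $(D_n)$ is tight in the space of holomorphic functions on $\{|z|<\Lambda^{-1/2}\}$.

\begin{proposition}\label{nozero}
Every limit in law $D$ of a subsequence of $(D_n)$ almost surely has no zero.
\end{proposition}

It follows that $\min_{|z|\le r}|D_n(z)|$ is bounded away from $0$ in probability when $r^2\Lambda<1$. In particular $\rho(A)<1/r$ w.h.p., which is the upper bound in Theorem~\ref{radius}.

\begin{proof}
Write $\log D(z)=\sum_{k\ge1}\tau_kz^k$ near $0$. It is enough to prove that, for each $\lambda>\Lambda$,
\begin{equation}\label{tau}
\E|\tau_k|\le C\lambda^{k/2}\qquad\text{for all }k .
\end{equation}
Indeed, the series then converges almost surely on the whole disc, and $D$ is its exponential. Fix $k$. All cycles below have length at most $k$.

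\emph{Step 1: removing borderline cycles.} Call a labelled cycle \emph{safe} if the sum of $\alpha^+_{L_e}$ is at most $1-\delta$ on each of its arcs, and at most $-\delta$ on the whole cycle. Safe cycles are light. For a cycle $\mathsf C$ put
\[
w_{\mathsf C}=\E\Big[\1_{\mathsf C\text{ safe}}\prod_{e\in\mathsf C}\tilde A_e\ \Big|\ A\Big]=\sum_{(j_e)\text{ safe}}\ \prod_{e\in\mathsf C}A_e^{(j_e)} .
\]
Let $D_n^\delta$ be obtained from \eqref{expand} by replacing the weight of each cycle $\mathsf C$ by $w_{\mathsf C}$.

By \eqref{round}, labels that are light but not safe correspond to vectors $u$ in a bounded set for which $\sum(u_i-1)$ is within $O(k\delta)$ of $1$ on some arc, or of $0$ on the whole cycle. The product $\nu$-measure of this set tends to $0$ with $\delta$, because $\nu$ either has a density or is concentrated at $0$. By \eqref{orth} and Proposition~\ref{mixed}, the coefficients of $D_n-D_n^\delta$ up to order $k$ therefore tend to $0$ in $L^1$, as $n\to\infty$ and then $\delta\to0$.

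\emph{Step 2: intersecting cycles.} Consider a list of at most $2k$ cycles, with repetitions allowed, whose union has $\mathsf v$ vertices and $\mathsf e$ edges. We claim that
\begin{equation}\label{mom}
\Big|\E\prod_iw_{\mathsf C_i}\Big|\le Cn^{-\mathsf v-\delta(\mathsf e-\mathsf v)},
\end{equation}
and that the same holds if some factors are conjugated.

Let $d_e$ and $d_x$ be the numbers of cycles in the list through an edge $e$ and a vertex $x$. The expectation vanishes unless $d_e\ge2$ for all edges of the union. In that case put $\phi_e=1/2-1/d_e\ge0$, and fix one of the finitely many safe labellings $(j_{i,e})$ of the cycles. H\"older's inequality on each edge and Lemma~\ref{labels}(iv) bound its contribution by
\[
Cn^{-\mathsf e}\prod_in^{\sum_{e\in\mathsf C_i}\phi_e\alpha^+_{j_{i,e}}}.
\]
Each level set $\{e\in\mathsf C_i:\phi_e>t\}$ is the whole cycle or a union of disjoint arcs. Integrating over $t\ge0$ and using safety, we bound the $i$th exponent by $1-\delta$ times the total upward variation of $\phi$ around $\mathsf C_i$. Let $x^-$ and $x^+$ be the edges of $\mathsf C_i$ entering and leaving $x$. That variation is
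\[
\sum_{x\in\mathsf C_i}\Big(\frac1{d_{x^-}}-\frac1{d_{x^+}}\Big)_+\le\sum_{x\in\mathsf C_i}\Big(\frac1{d_{x^-}}-\frac1{d_x}\Big).
\]
The right side, summed over $i$, equals $\mathsf e-\mathsf v$. This proves \eqref{mom}.

Let $\Pi_n(z)=\prod_{\mathsf C}(1-z^{|\mathsf C|}w_{\mathsf C})$. Up to order $k$, the coefficients of $\Pi_n-D_n^\delta$ are sums over sets of distinct cycles, two of which meet. Any list containing two such cycles has $\mathsf e>\mathsf v$, and there are $O(n^{\mathsf v})$ lists with $\mathsf v$ vertices. By \eqref{mom}, these coefficients tend to $0$ in $L^2$.

\emph{Step 3: the logarithm.} The coefficient of $z^k$ in $-\log\Pi_n$ is $\sum_{dl=k}d^{-1}\sum_{|\mathsf C|=l}w_{\mathsf C}^d$. The $w_{\mathsf C}$ are orthogonal, and $\sum_{|\mathsf C|=l}\E|w_{\mathsf C}|^2\le C_\lambda\lambda^l$ by Jensen's inequality and \eqref{ck}. So the terms $d=1$ and $d=2$ have $L^1$ norm at most $C\lambda^{k/2}$, with $C$ independent of $k$ and $\delta$. For $d\ge3$, Lemma~\ref{labels}(iv) and safety give $\sum_{|\mathsf C|=l}\E|w_{\mathsf C}|^d=O(n^{-\delta/2})$.

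The $k$th coefficient of the logarithm is a polynomial in the first $k$ coefficients of the function. Letting $\delta\to0$ slowly with $n$, we obtain \eqref{tau} from Steps 1 and 2 and Fatou's lemma.
\end{proof}

\section{Lower bounds: proof of Theorems~\ref{crit} and~\ref{radius}}\label{sec:lower}

In the two propositions below only \eqref{hyp} is assumed, and $n$ may run along a subsequence. Let
\[
E_R=\{\rho(A)\le1/R\}=\{D_n\text{ has no zero in }|z|<R\}.
\]
The first proposition says that a typical off-diagonal entry of the resolvent is small throughout a zero-free disc.

\begin{proposition}\label{montel}
Let $1\le T_-<T_+\le n^2$ satisfy $T_+\to\infty$ and $\limsup V(T_-)/V(T_+)<1$. Suppose that $\P(E_R)\to p(R)$ for all $R>0$. If $R$ is a continuity point of $p$ and $r<R$, then
\[
b_n^{-1}\sqrt{T_-}\,\sup_{|z|\le r}|G_{21}(z)|\to0\qquad\text{on }E_R .
\]
\end{proposition}

The second limits the size of a disc on which this can happen. Let $W_-\le W_+$ satisfy
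\begin{equation}\label{window}
W_-\to\infty,\qquad W_+=o(n),\qquad V(b_n^2W_+)=O(V(b_n^2)).
\end{equation}
From now on we list the vertices of a path against its orientation. For a path $\pi=(x_0,\dots,x_l)$ of length $l\ge0$, put
\[
a_t=A_{x_tx_{t-1}},\qquad W_t=|a_1\cdots a_t|^2,\qquad W_0=1,\qquad W(\pi)=W_l.
\]
We call $x_l$ the \emph{top} of $\pi$. The path is \emph{admissible} if $W_-<W_t\le W_+$ for $1\le t\le l$. Define
\[
f(\pi)=\1_{\pi\text{ admissible}}\,\frac{W(\pi)}{b_n^2}\,V\Big(\frac{b_n^2}{W(\pi)}\Big),\qquad \hat\gamma_l=\lim_n\E\sum_{|\pi|=l}f(\pi).
\]
These expectations are bounded by \eqref{window}, so the limits exist along a subsequence. Note that $\hat\gamma_0=1$.

\begin{proposition}\label{cavity}
Let $0<r<R$. Suppose that $\liminf\P(E_R)>0$ and that $\sqrt{W_+}\sup_{|z|\le r}|G_{21}(z)|\to0$ on $E_R$. Then $\sum_l\hat\gamma_l\,r^{2l+2}\le1$.
\end{proposition}

We first deduce the theorems. In each case we show that $\P(E_{R_0})\to0$ for a suitable $R_0$, by contradiction. If this fails, Helly's theorem gives a subsequence along which $\P(E_R)\to p(R)$ for all $R$, with $p(R_0)>0$. As $p$ is nonincreasing, it has continuity points $R<R_0$ arbitrarily close to $R_0$, and $p(R)>0$ at these points.

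\begin{proof}[Proof of Theorem~\ref{radius}]
It remains to prove that $\P(E_{R_0})\to0$ when $R_0^2\Lambda>1$. Suppose not, and take $R$ as above with $R^2\Lambda>1$.

\emph{The case $\beta>0$.} Choose $r<R$ with $\Gamma(r^2)>1$. For small $\eps>0$ take
\[
W_-=n^\eps,\qquad W_+=n^{1-\eps},\qquad T_-=b_n^2W_+,\qquad T_+=n^2 .
\]
Both propositions apply, so $\sum_l\hat\gamma_lr^{2l+2}\le1$. By \eqref{reg}, the image of the measure $n|a|^2d\P$ under $\log|\xi|^2/\log n$ converges vaguely to $\nu$. Hence $\hat\gamma_l$ is the integral defining $\gamma_l$, restricted to $(\eps,1-\eps)^l$. Letting $\eps\to0$ gives $\Gamma(r^2)\le1$, a contradiction.

\emph{The case $\beta=0$.} Here $R>1$. Fix $R'\in(1,R)$. Proposition~\ref{montel}, with $T_-=1$ and $T_+=n$, gives $|G_{21}|\le n$ on $|z|\le R'$, w.h.p.\ on $E_R$.

By the Schur complement formula, the upper left $2\times2$ block of $G$ is $(I-M)^{-1}$, where each entry of $M$ is distributed as $1-D_{n-1}/D_{n-1}^-$ evaluated at $zb_{n-1}/b_n$. Corollary~\ref{tight} and Proposition~\ref{nozero} then give $|G_{21}|\le n^{-2/5}$ on $|z|\le(R')^{-1/10}$, w.h.p. By Hadamard's three circles theorem, $|G_{21}|\le n^{-1/10}$ on $|z|\le r:=(R')^{1/10}$, w.h.p.\ on $E_R$. Proposition~\ref{cavity} with $W_\pm=\log n$ yields $r^2\le1$, a contradiction.
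\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
If $V(t^2)\sim V(t)$, then \eqref{reg} holds with $\beta=0$ by monotonicity. This gives (i).

For (ii), put $v(y)=\log V(e^y)$. This function is nondecreasing and right-continuous, and $v(y+1)-v(y)\to0$. By assumption there are $c>0$ and arbitrarily large $y_0$ with $v(1.01y_0)-v(y_0)\ge c$.

Start from the interval $[y,y+x]=[y_0,1.01y_0]$, and decrease $x$ to the least value with $v(y+x)-v(y)\ge c$. If $v(y)-v(y-x)>2c$, then $v$ increases by at least $c$ on one half of $[y-x,y]$. In that case restart from this half. The length at least halves each time, so $y\ge0.98y_0$ throughout. The procedure stops, because the intervals have length at least $1$ when $y_0$ is large. We obtain a sequence $y\to\infty$ and numbers $x\le y/50$ such that
\[
v(y+x)-v(y)\to c,\qquad v(y)-v(y-x)\le2c .
\]

Choose $n$ with $b_n^2\sim e^y$. Choose $W_\pm\le e^x$ such that $v(y+\log W_-)-v(y)\to c/3$ and $v(y+\log W_+)-v(y)\to2c/3$. Set $T_-=b_n^2W_+$ and $T_+=b_n^2e^x$. Then \eqref{window} and the conditions on $T_\pm$ hold, and
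\[
\hat\gamma_1\ge(e^{2c/3}-e^{c/3})\,e^{-2c}>0 .
\]
Pick $r<R_0<1$ with $r^2+\hat\gamma_1r^4>1$. The two propositions show that $\P(E_{R_0})\to0$ along this sequence of $n$.
\end{proof}

\section{The resolvent in a zero-free disc}\label{sec:res}

\subsection{Proof of Proposition~\ref{montel}}

We use the following fact. \emph{Given $r'<R$ and $\eps>0$, there is $K$ with this property. If $\psi$ is meromorphic on $|z|<R$, $\psi(0)=0$, and $\psi$ omits the value $1$, a value of modulus at most $1/K$ and a value of modulus at least $K$, then $|\psi|\le\eps$ on $|z|\le r'$.}

To see it, take counterexamples with $K\to\infty$. After composition with M\"obius maps tending to the identity, they omit $0$, $1$ and $\infty$. By Montel's theorem a subsequence converges locally uniformly. The limit vanishes at $0$, so it vanishes identically by Hurwitz's theorem, a contradiction.

Let $\xi^*$ be independent of $A$, with the law of $\xi$ biased by $|\xi|^2\1_{T_-<|\xi|^2\le T_+}$. Replace a uniformly chosen off-diagonal entry of $X_n$ by $\xi^*$. The new law has a density with respect to the old one, and this density has variance at most
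\[
\frac{T_+}{n(n-1)(V(T_+)-V(T_-))}\longrightarrow0 .
\]
Let $q(A)$ be the conditional probability, given $A$, that $E_R$ holds after the entry $(1,2)$ is replaced by $\xi^*$. Since $E_R$ is invariant under relabelling of the vertices, $\E q(A)\to p(R)$.

For fixed $K$, slow variation and $V(T_+)\to\infty$ give $\sup_{1\le t\le T_+}(V(Kt)-V(t))=o(V(T_+))$. So $\log|\xi^*|$ gives uniformly vanishing mass to intervals of fixed length. Fix $\eta>0$. There is then $K_n\to\infty$ such that any set of $\xi^*$-probability at least $\eta$ contains points $x_1,x_2,x_3$ with
\[
|x_1|\ge K_n\sqrt{T_-},\qquad |x_2|\ge K_n|x_1|,\qquad |x_3|\ge K_n|x_2|.
\]

Suppose that $q(A)\ge\eta$ and that $b_n|A_{12}|\le K_n/2$; the latter holds w.h.p. Choose three such points for which $E_R$ holds after the replacement, and put $d_i=x_i/b_n-A_{12}$. The new determinants are $D_n-d_iQ$, where $Q=zD_nG_{21}$ is a polynomial. They have no zero in $|z|<R$. Thus $D_n$ and $Q$ have no common zero there, and $\psi=d_2Q/D_n$ omits $d_2/d_1$, $1$ and $d_2/d_3$.

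Let $r\le r'<R$. By the fact above, $\psi=d_2zG_{21}$ tends to $0$ uniformly on $|z|\le r'$. In particular $\psi$ has no pole there, so $E_{r'}$ holds. By the maximum principle, $Z_n:=b_n^{-1}\sqrt{T_-}\sup_{|z|\le r}|G_{21}|$ tends to $0$ as well.

Since $\P(q(A)\ge\eta)\ge\E q(A)-\eta$ and $\eta$ is arbitrary, we have shown that $\liminf\P(E_{r'},Z_n\le\eps)\ge p(R)$ for all $\eps>0$. As $E_R\subset E_{r'}$, it follows that $\limsup\P(E_R,Z_n>\eps)\le p(r')-p(R)$. Let $r'\uparrow R$. \qed

\subsection{Proof of Proposition~\ref{cavity}}

Write $E=E_R$, and suppose that
\begin{equation}\label{absurd}
\sum_{l\le\ell}\hat\gamma_l\,r^{2l+2}>\theta>1
\end{equation}
for some $\ell$ and $\theta$. We only consider lengths $l\le\ell$ with $\hat\gamma_l>0$. We border $A$ by a row and a column indexed by $0$, filled with independent copies of $a$. The objects $G$, $E$ and $f$ still refer to the $n\times n$ matrix.

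\subsubsection*{Step 1: planting admissible paths}
Every subpath of an admissible path has squared weight at most $W_+$. We also have $f(\pi)\le CW(\pi)/n$ and $\E[|a|^2;|a|^2\le W_+]\le C/n$.

Let $\pi,\pi'$ be admissible paths whose intersection has $d\ge1$ connected components. If their union has $k$ edges, it has $k+2-d$ vertices, and $W(\pi)W(\pi')\le W_+^d\prod_{e\in\pi\cup\pi'}|A_e|^2$. Such pairs therefore contribute $O((W_+/n)^d)=o(1)$ to $\E\sum f(\pi)f(\pi')$. Hence
\begin{equation}\label{lln}
\sum_{|\pi|=l}f(\pi)\to\hat\gamma_l\quad\text{in probability.}
\end{equation}
Now let $\pi\ne\pi'$ have the same top, and remove their common final segment. Both remaining paths have squared weight at least $1$, and one of them has squared weight at least $W_-$. So $W(\pi)\wedge W(\pi')\le W_-^{-1}W_+^{d-1}\prod_{e\in\pi\cup\pi'}|A_e|^2$. The same count gives
\begin{equation}\label{tops}
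\E\sum_{\pi\ne\pi',\text{ same top}}f(\pi)\wedge f(\pi')=O(1/W_-)\to0 .
\end{equation}

Fix $l$ and $m$. Given $A$, sample $m$ independent paths of length $l$ with probabilities proportional to $f$. They are vertex-disjoint w.h.p. By \eqref{lln}, the joint law of $A$ and these paths is at total variation distance $o(1)$ from the following law $\P^*$. Choose $m$ vertex-disjoint paths uniformly, bias the law of the entries along each of them by $f$, and leave the other entries unchanged.

Under $\P^*$ we may fix the positions of the paths, by symmetry. Let $S_0$ be their set of vertices, and let $B$ be the restriction of $A$ to $[n]\setminus S_0$. The hypothesis, applied to a uniformly chosen pair of vertices, shows that under $\P^*$
\begin{equation}\label{typ}
\sqrt{W_+}\sup_{|z|\le r}|G_{xy}(z)|\to0\quad\text{on }E,\qquad\text{for distinct }x,y\in[n]\setminus S_0 .
\end{equation}

\subsubsection*{Step 2: removing the planted vertices}
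We work under $\P^*$. Let $N$ be the matrix equal to $zA$ on the planted edges and to $0$ elsewhere. Then $\|(I-N)^{-1}\|\le C\sqrt{W_+}$ for $|z|\le r$. For a set $S\supset S_0$ of bounded size, let $G^S$ be the resolvent of the restriction of $A$ to $[n]\setminus S$. For $x,y\in S\cup\{0\}$, define the rational functions
\[
M^S_{xy}=z^2\sum_{x',y'\in[n]\setminus S}A_{xx'}G^S_{x'y'}A_{y'y},\qquad \hat M^S_{xy}=M^S_{xy}+zA_{xy}-N_{xy}.
\]
They vanish at $z=0$, and $\sqrt{W_+}(\hat M^S-M^S)\to0$ in probability, uniformly on $|z|\le r$. By the Schur complement formula, the $S\times S$ block of $G$ is the inverse of the $S\times S$ block of $I-N-\hat M^S$. We claim that
\begin{equation}\label{small}
\sqrt{W_+}\sup_{|z|\le r}\|M^{S_0}(z)\|\to0\qquad\text{on }E .
\end{equation}

Take $S=S_0\cup T$, where $T$ consists of $t$ further vertices, and let $\eta>0$ be small depending on $|S|$. Let $\varrho$ be the first radius at which $\max_{|z|=\varrho}\sqrt{W_+}|M^S_{xy}(z)|=\eta$ for some pair $(x,y)$, and choose one such pair uniformly. The law of $M^S$ is invariant under separate permutations of its rows and its columns. So, given $\varrho\le r$, the chosen pair is uniform in $(S\cup\{0\})^2$.

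For $|z|\le\varrho\wedge r$, eliminating $S_0$ gives
\[
G_{TT}=\big(I-\hat M^S_{TT}-\hat M^S_{TS_0}(I-N-\hat M^S_{S_0S_0})^{-1}\hat M^S_{S_0T}\big)^{-1}.
\]
The inner inverse has norm $O(\sqrt{W_+})$ w.h.p. Hence $\sqrt{W_+}\,\|G_{TT}-I-M^S_{TT}\|\le C\eta^2<\eta/2$ w.h.p. By \eqref{typ}, on $E\cap\{\varrho\le r\}$ the chosen pair is w.h.p.\ not a pair of distinct vertices of $T$. Therefore
\[
\limsup_n\P^*(E,\ \varrho\le r)\le1-\frac{t(t-1)}{(|S_0|+t+1)^2}.
\]
If $\varrho>r$, the identity $M^{S_0}_{xy}=M^S_{xy}+\hat M^S_{xT}(I-\hat M^S_{TT})^{-1}\hat M^S_{Ty}$ gives $\sqrt{W_+}|M^{S_0}_{xy}|\le2\eta$ on $|z|\le r$, w.h.p. Taking $t$ large and then $\eta$ small proves \eqref{small}.

From now on $z=r$ and $\hat M=\hat M^{S_0}(r)$. We have $D_n(z)=\det(I-zB)\det(I-N-\hat M^{S_0}_{S_0S_0})$, so $I-rB$ is invertible w.h.p.\ on $E$. Given $B$, the variable $\hat M_{00}$ is independent of $E$. Define
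\[
E_B=\Big\{I-rB\text{ is invertible and }\P^*\big(\sqrt{W_+}|\hat M_{00}|>\eta_n\mid B\big)\le\eta_n\Big\}.
\]
By \eqref{small}, $\P^*(E\setminus E_B)\to0$ if $\eta_n\to0$ slowly enough. The event $E_B$ depends only on $B$, and all entries of $M^{S_0}$ have the same law given $B$. Thus
\begin{equation}\label{smallB}
\sqrt{W_+}\,\|\hat M\|\to0\qquad\text{on }E_B .
\end{equation}

\subsubsection*{Step 3: the cavity equations and their scale}
When $I-rA$ is invertible, define $w$ and $Y$ by
\[
w_0=1,\qquad w_x=r\sum_{y=0}^nA_{xy}w_y\quad(x\in[n]),\qquad Y=r\sum_{y=0}^nA_{0y}w_y .
\]
Put $U_x=\hat M_{x0}$. Eliminating the vertices of $B$ gives
\begin{equation}\label{cav}
w_x=U_x+\sum_{y\in S_0}(N+\hat M)_{xy}w_y\quad(x\in S_0),\qquad Y=U_0+\sum_{y\in S_0}\hat M_{0y}w_y .
\end{equation}
Let $\mathcal A$ be generated by the paths and by all entries outside row $0$. Let $\mathcal B$ be generated by $B$ and $(A_{x0})_{x\in[n]\setminus S_0}$. Then $w$ is $\mathcal A$-measurable, and the $U_x$, for $x\in S_0\cup\{0\}$, are i.i.d.\ given $\mathcal B$.

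Let $\chi(y)=1-e^{-|y|^2}$. Fix $h\in(0,1/4)$ so small that $h<1-\sup_y\P(\xi=y)$ and
\begin{equation}\label{h}
(1+2\theta h)^{-1/2}<1-h .
\end{equation}
Define random scales $s,s_B>0$ by
\[
\E[\chi(Y/s)\mid\mathcal A]=h,\qquad \E[\chi(U_0/s_B)\mid\mathcal B]=h .
\]
They exist and are unique, because $Y$ and $U_0$ both contain the independent summand $rA_{00}$.

We claim that $U_x/s_B$ is tight on $E_B$. We use Esseen's inequality \cite{Ess}: if the $Z_y$ are independent and the $Z_y'$ are independent copies, then
\[
\P\Big(\Big|\sum_yZ_y\Big|\le1\Big)\le C\Big(\sum_y\E\big[|Z_y-Z_y'|^2\wedge1\big]\Big)^{-1/2}.
\]
(The complex case follows from the real one by taking real or imaginary parts.)

Add a single vertex $x\in S_0$ to $B$. The resulting matrix has i.i.d.\ entries. Let $w'$ and $Y'$ be the analogues of $w$ and $Y$ for it, where they exist. By \eqref{smallB} they exist w.h.p.\ on $E_B$, and there
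\[
w_x'=(1+o_P(1))U_x,\qquad Y'=U_0+o_P(1)U_x.
\]
Let $q$ be the $\lceil\eta n\rceil$th largest of the numbers $|w_y'|$, $y\ne0$. By exchangeability, $\P(|w_x'|>q)\le2\eta$ for large $n$. For fixed $K$ we have $\liminf n\E[K^2|a-a'|^2\wedge1]\ge K^2$, by \eqref{kar}. So when $q>0$, Esseen's inequality gives $\P(|Y'|\le q/K\mid w')\le C/(K\sqrt\eta)$ for large $n$. It follows that
\[
\lim_{K\to\infty}\limsup_n\P^*\big(E_B,\ |U_x|>K|U_0|\big)=0 .
\]
Since $\P^*(|U_0|\le s_B\mid\mathcal B)\ge1/2$, conditional independence proves the claim.

\subsubsection*{Step 4: the values of $w$ at the tops}
By \eqref{smallB}, \eqref{cav} and Step 3, on $E_B$ we have $w_x=O_P(\sqrt{W_+}\,s_B)$ for $x\in S_0$. All terms $\hat M_{xy}w_y$ in \eqref{cav} are therefore $o_P(s_B)$. Solving \eqref{cav} along a planted path $\pi$, and using $W_-\to\infty$, we obtain
\begin{equation}\label{zeta}
\zeta_\pi:=\frac{w_{x_l}}{r^la_1\cdots a_l}=U_{x_0}+o_P(s_B),\qquad Y=U_0+o_P(s_B).
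\end{equation}
The variable $U_0$ has the same law given $\mathcal A$ as given $\mathcal B$. So for fixed $u>0$, on $E_B$,
\[
\E[\chi(Y/(us_B))\mid\mathcal A]-\E[\chi(U_0/(us_B))\mid\mathcal B]\to0.
\]
By tightness, the second term stays away from $h$ in probability when $u\ne1$. Monotonicity in $u$ gives $s/s_B\to1$ on $E_B$.

Consider the average of $\chi(\zeta_\pi/s)$ over the $m$ paths, on the event $E$. By \eqref{zeta} and the conditional independence of the $U_x$, it equals $h+O_P(m^{-1/2})+o_P(1)$. By the sampling description in Step 1, it also equals the $f$-weighted average over all paths of length $l$, up to $O_P(m^{-1/2})$. Letting $n\to\infty$ and then $m\to\infty$, we find that under the original law $\P$,
\begin{equation}\label{avg}
\sum_{|\pi|=l}f(\pi)\chi(\zeta_\pi/s)\to h\hat\gamma_l\qquad\text{on }E .
\end{equation}
Likewise, the tightness of $\zeta_\pi/s$ for one sampled path shows that $\sum_\pi f(\pi)\1_{|\zeta_\pi|>Ks}$ tends to $0$ on $E$, as $n\to\infty$ and then $K\to\infty$.

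\subsubsection*{Step 5: conclusion}
For each vertex $x\in[n]$, keep one admissible path $\pi_x$ with top $x$ that maximizes $f$. By \eqref{tops}, the other paths have total $f$-mass $o_P(1)$. Let $J$ be the set of $x$ with $|\zeta_{\pi_x}|\le Ks$, and put $c_x=rw_x/s$. Then
\[
\sigma^2:=\sum_{x\in J}f(\pi_x)\frac{|c_x|^2}{W(\pi_x)}=\sum_{x\in J}r^{2|\pi_x|+2}f(\pi_x)\,|\zeta_{\pi_x}/s|^2 .
\]
Recall that $|y|^2\ge\chi(y)$. By \eqref{absurd}, \eqref{lln} and \eqref{avg}, if $K$ is large, then with probability bounded away from zero $E$ holds, $\sigma^2\ge\theta h$ and $\sum_xf(\pi_x)\le C$. Fix such a realization of $\mathcal A$.

By \eqref{kar} and Taylor's formula, as $T\to\infty$ and uniformly for $|\tau|^2T$ bounded,
\[
\E e^{i\Re(\tau\xi)}=1-\tfrac12\E\big[(\Re\tau\xi)^2;|\xi|^2\le T\big]+o(V(T)/T).
\]
For $x\in J$ we apply this with $\tau=gc_x/b_n$ and $T=T_x:=b_n^2/W(\pi_x)$, noting that $V(T_x)/T_x=f(\pi_x)$. We bound the characteristic functions of the other summands of $Y$ by $1$. Locally uniformly in $g\in\mathbb C$, this gives
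\[
\big|\E[e^{i\Re(gY/s)}\mid\mathcal A]\big|\le e^{-Q(g)}+o(1),\qquad Q(g)=\frac1{2b_n^2}\sum_{x\in J}\E\big[(\Re gc_x\xi)^2;|\xi|^2\le T_x\big].
\]
Now let $g$ be the complex Gaussian variable with $\E e^{i\Re(gy)}=e^{-|y|^2}$ for all $y\in\mathbb C$. Then $Q(g)$ is a nonnegative Gaussian quadratic form with mean $\sigma^2$. Diagonalizing it shows that $\E e^{-Q(g)}\le(1+2\sigma^2)^{-1/2}$. Therefore
\[
1-h=\E\big[e^{-|Y/s|^2}\mid\mathcal A\big]\le(1+2\theta h)^{-1/2}+o(1),
\]
which contradicts \eqref{h}. \qed

\end{document}
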